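# Types by Strong Need

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi types, or non-idempotent intersection types, can measure evaluation lengths exactly. For call-by-need this was shown by Accattoli, Guerrieri, and Leberle for closed terms, and later by Leberle for open terms. Both results concern weak evaluation, which does not enter abstractions.

We give exact bounds for two forms of strong call-by-need: the strategy of Balabonski, Barenbaum, Bonelli, and Kesner, and the RKNL machine of Biernacka, Charatonik, and Drab. The two type systems differ in one side condition. We then use types to prove an optimality theorem. The number of β-steps measured by the second system is the minimum over all reductions, with or without explicit substitutions, in which no abstraction is reduced inside, then copied, and then applied.

## 1 Introduction

Call-by-need (CbNeed) evaluates an argument only when it is required, and then remembers the result. Programming languages use its *weak* form, which stops at abstractions. Proof assistants compare normal forms, so they use its *strong* form, which goes under abstractions and meets open terms.

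*Exact Bounds, So Far.* Accattoli, Guerrieri, and Leberle [3] gave a multi type system whose *tight* derivations count exactly the β-steps and the substitution steps of weak CbNeed on closed terms. They asked for an extension to the strong strategy of Balabonski et al. [6], and pointed to the definition of tightness as the obstacle. They also suggested that an exact count of erasing steps would require the strong setting. Leberle [17] obtained exact bounds for open CbNeed and its useful refinement [4], which are still weak. To our knowledge, no exact bounds were known for strong CbNeed.

*Strong Need = Weak Need + Shared Neutral Terms.* An argument may evaluate to a neutral term such as y(II). The strategy of [6] normalises it once, however often it is used. An argument that evaluates to an abstraction is instead copied, and each copy is normalised separately.

*Memoised Need = Strong Need + Shared Normal Abstractions.* The RKNL machine [10] also remembers the normal form of each abstraction. This can save exponentially many steps, and it makes the running time bilinear in the number of β-steps and the size of the input.

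*Multi Types by Strong Need.* We use one type constant for neutral terms and one for abstractions to be normalised. Suppose that an abstraction is required k ≥ 1 times in normal form. Our system **Copy** types its body k times for this purpose, and our system **Memo** types it once. In both, tightness depends only on the final judgement. We prove three results.

1. The strategy of [6] terminates on a term, possibly open, if and only if the term has a tight Copy derivation. This derivation is unique. It gives the exact numbers of β-steps, substitution steps, and erasing steps, and the exact size of the shared normal form (Theorems 7 and 9). This answers the question of [3].
2. RKNL halts on a term if and only if the term has a tight Memo derivation. Any such derivation gives the exact number of uses of each of the eleven transitions of the machine (Theorems 12 and 14).
3. The β-count of a tight Memo derivation is the minimum over all reductions to normal form in which no abstraction is reduced inside, then copied, and then applied (Theorem 16). Without this restriction the minimum can be exponentially smaller.

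*Related Work about CbNeed.* Multi types are used in [6] to prove completeness of the strategy, following Kesner [14], but they do not give exact bounds there. Courant and Leroy [12] independently found an evaluator essentially isomorphic to RKNL. Balabonski [5] proved CbNeed optimal for weak reduction, and [3] compares it with weak call-by-value. Our third result is a strong counterpart of these theorems. Balabonski, Lanco, and Melquiond [7] reduce inside abstractions before copying them, and identify the shortest sequences of their calculus. We do not give exact bounds for that calculus.

*Related Work about Multi Types.* Measuring machine runs by derivations is due to de Carvalho [11]. Tight constants come from Bernadet and Graham-Lengrand [9] and from Accattoli, Graham-Lengrand, and Kesner [2]. The word *persistent* is from Kesner and Vial [15]. Typing a stuck term once while using it many times is an idea of the systems for open weak evaluation [17, 8]. Our rules for arrow types are those of [3].

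All proofs are in the appendix.

## 2 Strong λ-Calculi

*Terms and Contexts.* We use the syntax of the linear substitution calculus [1]:

t, u ::= x | λx.t | t u | t[x←u]  and  S ::= ⟨·⟩ | S[x←t].

The construct [x←u] is an *explicit substitution* (ES), with *content* u. Terms without ES are *pure*. The letter v ranges over abstractions. We write C⟨t⟩ for plugging t in a context C, and C⟨⟨t⟩⟩ when C captures no free variable of t. Bound names are kept distinct from all other names in use. The size |t| counts constructors, I is λz.z, and Ω is the usual looping term.

The root steps are:

- *multiplicative:* S⟨λx.t⟩u ↦ₘ S⟨t[x←u]⟩;
- *exponential:* D⟨⟨x⟩⟩[x←S⟨v⟩] ↦ₑ S⟨D⟨⟨v⟩⟩[x←v]⟩, for a context D.

The *focus* of a step is the redex in the first case, and the replaced occurrence of x in the second.

*Normal Forms.* We recall the definitions of [6]. The *live* variables lv(t) are defined like the free ones, except that lv(t[x←u]) = lv(t) when x ∉ lv(t). Given a set ϑ of *frozen* variables, Nf(ϑ) is the union of the *structures* Str(ϑ) and the *normal abstractions* Abs(ϑ). Below, X is Str or Abs.

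- (N1) x ∈ Str(ϑ) if x ∈ ϑ.
- (N2) tu ∈ Str(ϑ) if t ∈ Str(ϑ) and u ∈ Nf(ϑ).
- (N3) λx.t ∈ Abs(ϑ) if t ∈ Nf(ϑ,x).
- (N4) t[x←u] ∈ X(ϑ) if t ∈ X(ϑ,x), u ∈ Str(ϑ), and x ∈ lv(t).
- (N5) t[x←u] ∈ X(ϑ) if t ∈ X(ϑ) and x ∉ lv(t).

*Erasing Steps.* The ES introduced by (N5) are garbage. For t ∈ Nf(ϑ), let garb(t) be their number, and let t° be t without them. Since fv(t°) = lv(t), deleting them from the inside out takes garb(t) erasing steps s[x←u] → s with x ∉ fv(s). Each garbage ES is erased as a whole.

*The Strong Strategy.* Evaluation contexts Ev(ϑ) and inert contexts In(ϑ) are defined together. Below, K is Ev or In.

- (E1) ⟨·⟩ ∈ K(ϑ).
- (E2) Cu ∈ K(ϑ) if C ∈ In(ϑ).
- (E3) tC ∈ K(ϑ) if t ∈ Str(ϑ) and C ∈ Ev(ϑ).
- (E4) λx.C ∈ Ev(ϑ) if C ∈ Ev(ϑ,x).
- (E5) C[x←u] ∈ K(ϑ) if C ∈ K(ϑ) and u ∉ Str(ϑ).
- (E6) C[x←u] ∈ K(ϑ) if C ∈ K(ϑ,x) and u ∈ Str(ϑ).
- (E7) C⟨⟨x⟩⟩[x←D] ∈ K(ϑ) if C ∈ K(ϑ) and D ∈ In(ϑ).

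A *ϑ-step* is a root step, performed inside a term, such that the context of its focus in the whole term belongs to Ev(ϑ). The next fact is from [6]; we include a proof.

**Proposition 1 (Progress).** If fv(t) ⊆ ϑ, then t has a ϑ-step or t ∈ Nf(ϑ).

*The RKNL Machine.* We recall the machine of [10], writing a closure as a term whose variables name store cells. It runs on pure terms. A *value* w is a normal term p or a location ℓ. The store σ has cells

x ↦ todo(u),  x ↦ done(w),  ℓ ↦ (v,⊥),  ℓ ↦ (v,p).

States ▽(t,π) evaluate a term, and states △(w,π) return a value to the stack π. The first applicable transition is taken. In transitions 6 and 7 the bound variable is renamed fresh.

| | From | To | Store |
|---|---|---|---|
| 1 | ▽(tu, π) | ▽(t, □u :: π) | |
| 2 | ▽(v, π) | △(ℓ, π) | allocate ℓ ↦ (v,⊥) |
| 3 | ▽(x, π) | ▽(u, x:=□ :: π) | x ↦ todo(u) |
| 4 | ▽(x, π) | △(w, π) | x ↦ done(w), or x is not a cell and w = x |
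| 5 | △(w, α:=□ :: π) | △(w, π) | record w in the cell α, which is some x or ℓ |
| 6 | △(ℓ, □u :: π) | ▽(b, π) | ℓ holds λx.b; allocate x ↦ todo(u) |
| 7 | △(ℓ, π) | ▽(b, λx.□ :: ℓ:=□ :: π) | ℓ ↦ (λx.b,⊥) |
| 8 | △(ℓ, π) | △(p, π) | ℓ ↦ (v,p) |
| 9 | △(p, □u :: π) | ▽(u, p□ :: π) | |
| 10 | △(q, p□ :: π) | △(pq, π) | |
| 11 | △(p, λx.□ :: π) | △(λx.p, π) | |

A run on t starts from ▽(t,ε) with the empty store, and halts in a state △(p,ε). Transition 6 is the *β-transition*.

The *cost* of a run is the multi-set of its transitions, where 3 and 4 are identified and written 3/4, and similarly for 7/8. For a halting run no information is lost, because #7 = #11 and #3 = #5 − #11.

*Natural Semantics.* We group transitions in the style of Launchbury [16], with ordered stores as in Nakata and Hasegawa [18]. A store is a list in which each cell mentions only cells to its left. There are two relations, evaluation ⇓ and read-back ⇑, and ⇓⇑ is their composite. Each rule lists the transitions that it adds to those of its premises.

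- (abs) σ; v ⇓ σ, ℓ↦(v,⊥); ℓ. Transition 2.
- (hit) σ; x ⇓ σ; w, under the condition of transition 4. Transition 4.
- (force) σ₁, x↦todo(u), σ₂; x ⇓ σ₁′, x↦done(w), σ₂; w, if σ₁; u ⇓ σ₁′; w. Transitions 3, 5.
- (call) σ; tu ⇓ σ″; w, if σ; t ⇓ σ′; ℓ, the cell ℓ holds λx.b, and σ′, x↦todo(u); b ⇓ σ″; w. Transitions 1, 6.
- (stuck) σ; tu ⇓ σ″; pq, if σ; t ⇓ σ′; p and σ′; u ⇓⇑ σ″; q. Transitions 1, 9, 10.
- (ret) σ; p ⇑ σ; p. No transition.
- (memo) σ; ℓ ⇑ σ; p, if ℓ ↦ (v,p). Transition 8.
- (open) σ₁, ℓ↦(λx.b,⊥), σ₂; ℓ ⇑ σ₁′, ℓ↦(λx.b, λx.p), σ₂; λx.p, if σ₁; b ⇓⇑ σ₁′; p. Transitions 7, 11, 5.

**Lemma 2.** RKNL halts on t with cost κ if and only if ε; t ⇓⇑ σ; p with cost κ, for some σ and p.

## 3 Preliminaries About Multi Types

*Types.* A *multi type* M, N is a finite multi-set of *linear types*

L ::= ne | ab | M ⊸ N  (N ≠ 0).

Here 0 is the empty multi-set, + is multi-set union, and k·L consists of k copies of L. The letter c ranges over the *constants* ne and ab, and T over multi-sets of constants. A multi type is *neutral* if it is k·ne for some k ≥ 0.

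*Type Contexts.* A type context Γ maps variables to multi types, almost all of them 0. Contexts are added point-wise, and dom Γ is the set of variables with a non-empty type. A context is *neutral* (on ϑ) if it gives a neutral type to every variable (of ϑ).

*Judgements.* In a judgement Γ ⊢ t : M we always have M ≠ 0. A premise written Δ ⊢ u : 0 is absent, and Δ is then empty; we say that u is *untyped*. Derivations are identified up to the order of the premises of the abstraction rule.

**Definition (Tight derivations).** A derivation of Γ ⊢ t : M is *tight* if Γ is neutral and M is [ne] or [ab].

## 4 Types by Strong Need

The rules are the following.

$$
\frac{}{x:M\vdash x:M}\;\mathsf{ax}
\qquad
\frac{\Gamma,x:M\vdash t:N\qquad \Delta\vdash u:M}{\Gamma+\Delta\vdash t[x\leftarrow u]:N}\;\mathsf{ES}
$$

$$
\frac{\Gamma\vdash t:[M\multimap N]\qquad \Delta\vdash u:M}{\Gamma+\Delta\vdash tu:N}\;\beta
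\qquad
\frac{\Gamma\vdash t:[\mathsf{ne}]\qquad \Delta\vdash u:[c]\qquad k\ge 1}{\Gamma+\Delta\vdash tu:k\cdot\mathsf{ne}}\;\mathsf{neu}
$$

$$
\frac{(\Gamma_i,x:M_i\vdash t:N_i)_{i\in I}\qquad(\Delta_j,x:k_j\cdot\mathsf{ne}\vdash t:[c_j])_{1\le j\le h}}{\sum_i\Gamma_i+\sum_j\Delta_j\vdash\lambda x.t:[M_i\multimap N_i]_{i\in I}+k\cdot\mathsf{ab}}\;\lambda
$$

The premises of λ in the first group are *arrow premises*, and those in the second are *normalising premises*. **System Copy requires h = k.** Two features matter below. Rule neu types a neutral application once for any number of uses. The type of an abstraction never contains ne.

*Indices.* A β or ES rule is *persistent* if its type M is neutral and non-empty. A derivation Φ has four indices:

- m(Φ) counts the β rules;
- e(Φ) counts the axioms whose type is not neutral;
- g(Φ) counts the β and ES rules that are not persistent;
- r(Φ) counts the neutral axioms, the neu rules, the normalising premises, and the persistent rules.

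**Example.** Let t = (λx.yxx)((λz′.λz.Iz)Ω). Rule β gives z:[ne] ⊢ Iz : [ne]. Two copies of this premise give λz.Iz the type [ab,ab]. The argument (λz′.λz.Iz)Ω then has the same type, with Ω untyped. Two neu rules give y:[ne], x:[ab,ab] ⊢ yxx : [ne]. We obtain a tight derivation of y:[ne] ⊢ t : [ne] with (m,e,g,r) = (4,2,2,11).

Indeed, t takes 4 multiplicative and 2 exponential steps and leaves 2 garbage ES. Its garbage-free result is y s s with s = λz.z″[z″←z], which has size 11.

The following lemma holds for all the systems of this paper.

**Lemma 3 (Relevance and replacement).**

1. If Γ ⊢ t : M, then dom Γ ⊆ fv(t).
2. Let Φ derive Γ ⊢ C⟨t⟩ : M, and let Γᵢ ⊢ t : Mᵢ be its subderivations for the hole, of which there may be none. If C does not capture x, then Γ(x) includes ΣΓᵢ(x). Replace the subderivations by derivations of Γᵢ′ ⊢ t′ : Mᵢ, where Γᵢ′ and Γᵢ agree on the variables captured by C. The result derives Γ′ ⊢ C⟨t′⟩ : M, with Γ′ + ΣΓᵢ = Γ + ΣΓᵢ′.

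### 4.1 Correctness

*Normal Forms.* In the strong setting, normal forms must be analysed first, because evaluation contexts contain structures.

**Proposition 4 (Typings of normal forms).** Let t ∈ Nf(ϑ), and let Φ derive Γ ⊢ t : M with Γ neutral on ϑ. If t ∈ Abs(ϑ), assume also that M = [c]. Then:

- dom Γ = lv(t);
- M is neutral if t ∈ Str(ϑ), and M = [ab] otherwise;
- the indices of Φ are (0, 0, garb(t), |t°|).

*Linearity.* A position is *linear* in Φ if every subterm on the path from the root to that position, both ends included, is typed exactly once.

**Lemma 5 (Evaluation positions are linear).** Let C ∈ K(ϑ), and let Φ derive Γ ⊢ C⟨t⟩ : M with Γ neutral on ϑ. If K = Ev, assume also that M = [c]. Then the hole of C is linear in Φ.

*Subject Reduction and Expansion.* Given linearity, the rewriting argument does not depend on the strategy.

**Proposition 6 (Quantitative subject reduction and expansion).** Let t → t′ be a root step performed in an arbitrary context. There is a surjective map Φ′ ↦ Φ from the derivations of Γ ⊢ t′ : M to those of Γ ⊢ t : M. If the focus is linear in Φ, then Φ and Φ′ have the same indices, except that:

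- m(Φ) = m(Φ′) + 1 for a multiplicative step;
- e(Φ) = e(Φ′) + 1 for an exponential step.

**Theorem 7 (Tight correctness for Copy).** Let fv(t) ⊆ ϑ, and let Φ be a tight derivation for t. Every maximal sequence of ϑ-steps from t is finite and ends in some s ∈ Nf(ϑ). It has exactly m(Φ) multiplicative and e(Φ) exponential steps. Moreover, garb(s) = g(Φ) and |s°| = r(Φ).

### 4.2 Completeness

**Proposition 8 (Normal forms are uniquely typable).** Consider derivations whose context is neutral on ϑ. A term in Str(ϑ) has exactly one of type k·ne, for each k ≥ 1. A term in Abs(ϑ) has exactly one of type [ab].

**Theorem 9 (Tight completeness for Copy).** If t reaches a term of Nf(ϑ) by ϑ-steps, then t has exactly one tight derivation.

### 4.3 Model

Let ⟦t⟧ be the set of pairs (Γ,M) such that Γ ⊢ t : M in Copy. The rules make this interpretation compositional. It is invariant under multiplicative and exponential steps in all contexts by Proposition 6, and under erasing steps by Lemma 3. It is adequate: the strategy terminates on t if and only if ⟦t⟧ contains a tight pair.

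The model observes sharing. The tight pair of (λz.xzz)(yy′) gives y the type [ne], while that of its β-reduct x(yy′)(yy′) gives y the type [ne,ne].

## 5 Types by Memoised Need

**System Memo has the rules of Sect. 4, with h = min(k,1).** One normalising premise now provides any positive number of copies of ab.

*A Lax System.* For use in Sect. 6, we prove correctness for a larger system, **Lax**. It differs from Memo in two ways. The normalising premise may have any non-empty type T in place of [c]. Rules β and neu are replaced by

$$
\frac{\Gamma\vdash t:[M_i\multimap N_i]_{i\in I}+j\cdot\mathsf{ne}\qquad\Delta\vdash u:\sum_i M_i+T}{\Gamma+\Delta\vdash tu:\sum_i N_i+k\cdot\mathsf{ne}}\;\mathsf{app}
$$

where j, k, and |T| are all zero or all positive. Rule β is the case |I| = 1, j = 0. Rule neu is the case I = ∅, j = |T| = 1. In Lax, m(Φ) is the sum of |I| over all app rules.

*Weights.* Let ask(T) be {7/8} if ab ∈ T, and empty otherwise. The *weight* W(Φ) is a multi-set of transitions, obtained by adding the following contributions.

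- ax contributes {3/4}, and ES contributes nothing.
- λ contributes {2}. If it has a normalising premise, of type T, it also contributes {5,11} + ask(T).
- app contributes {1} and |I| copies of 6. It also contributes {5} if ΣMᵢ ≠ 0, and {9,10} + ask(T) if j > 0.

In particular, W(Φ) contains m(Φ) copies of 6.

**Example.** In Memo, the term of the previous example needs only one normalising premise for λz.Iz. Its tight derivation has m = 3, and its weight has 27 elements. The machine takes 27 transitions, of which 3 are β-transitions.

**Lemma 10 (Merging).** Lax derivations Φ₁ of Γ₁ ⊢ t : M₁ and Φ₂ of Γ₂ ⊢ t : M₂ merge into a derivation Φ of Γ₁+Γ₂ ⊢ t : M₁+M₂, with m(Φ) = m(Φ₁) + m(Φ₂) and W(Φ) ⊆ W(Φ₁) + W(Φ₂). For each abstraction occurring in t, merging preserves the total number of its arrow premises and does not increase that of its normalising premises.

*Typing Stores.* Locations may now occur in type contexts. A *value typing* is ⊢ p : k·ne or ℓ:M ⊢ ℓ : M, and has empty weight. A *cell typing* with context Γ and type M ≠ 0 is defined as follows.

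- For todo(u): a derivation Φ of Γ ⊢ u : M. Its weight is W(Φ) + {5}.
- For done(w): a value typing Γ ⊢ w : M.
- For (v,⊥): a derivation Φ of Γ ⊢ v : M. Its weight is W(Φ) − {2}.
- For (v,p): a possibly empty family of arrow premises for v. Their arrows and any number of copies of ab form M. The context is formed as in rule λ, and the weight is the sum of their weights.

A cell of type 0 is untyped, with empty context and weight.

A store *supplies* a context Δ, written σ ⊨ Δ, according to two clauses:

- ε ⊨ Δ if Δ is neutral;
- σ, α↦cell ⊨ Δ, α:M if the cell has a typing with context Γ and type M, and σ ⊨ Δ + Γ.

Let o be a term or a value. A *typing of σ; o with type M and frame Δ* consists of a derivation or value typing Γ ⊢ o : M and a typing of σ ⊨ Γ + Δ. Its weight is the sum of the weights of its parts. The frame records what the rest of the computation will demand from the store.

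### 5.1 Correctness

**Proposition 11 (Quantitative subject reduction for RKNL).** Consider Lax typings with frame Δ and weight W.

1. If σ; t has such a typing with type M, then σ; t ⇓ σ′; w with some cost κ. Moreover, σ′; w has a typing with type M, frame Δ, and a weight W′ such that W′ + κ ⊆ W.
2. If σ; w has such a typing with type T, then σ; w ⇑ σ′; p with some cost κ. Moreover, σ′ ⊨ Δ with a weight W′ such that W′ + κ ⊆ W + ask(T).

If the given typing is in Memo, so is the new one, and the inclusions are equalities.

**Theorem 12 (Tight correctness for Memo and Lax).** Let Φ be a tight Lax derivation of type [c] for a pure term t. Then RKNL halts on t with a cost κ ⊆ W(Φ) + ask([c]), so it takes at most m(Φ) β-transitions. If Φ is in Memo, then κ = W(Φ) + ask([c]).

### 5.2 Completeness

**Proposition 13 (Subject expansion for RKNL).** The following hold in Memo, provided that Δ mentions no name created during the given evaluation or read-back.

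1. If σ; t ⇓ σ′; w and σ′; w has a typing with type M and frame Δ, then so does σ; t.
2. If σ; w ⇑ σ′; p and σ′ ⊨ Δ, then σ; w has a typing with some type [c] and frame Δ.

**Theorem 14 (Tight completeness for Memo).** If RKNL halts on t, then t has a tight Memo derivation.

*Size of Derivations.* Tight derivations for strong evaluation usually have to traverse the unshared normal form, which can be exponentially large. Memo derivations do not.

**Corollary 15.** A tight Memo derivation Φ for a pure term t has at most (m(Φ)+1)·|t| rules. Hence RKNL takes at most 4(m(Φ)+1)·|t| + 1 transitions on t.

The second part recovers the bilinear bound of [10].

## 6 An Optimality Theorem for Strong Call-by-Need

*Free Reduction.* We now drop all strategies. The following steps are allowed in every context:

- (m) S⟨λx.t⟩u → S⟨t[x←u]⟩;
- (copy) C⟨⟨x⟩⟩[x←u] → C⟨⟨u⟩⟩[x←u], for any term u;
- (move) t[x←u] → t{x←u}, if x occurs at most once in t;
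- (float) H⟨t[x←u]⟩ ↔ H⟨t⟩[x←u], if the hole of H is not under an abstraction, x does not occur in H, and H captures no variable of u.

Here t{x←u} is meta-level substitution. Only m-steps are counted. An ordinary β-step is an m-step followed by some copies and a move.

*Admissible Sequences.* Each abstraction carries a mark, which is initially *intact* and is inherited by its residuals. An m-step turns the intact abstractions above its redex into *entered* ones. A copy step turns the entered abstractions in both copies of u into *locked* ones. A sequence is *admissible* if no m-step applies a locked abstraction.

An admissible sequence may thus evaluate arguments early, late, or repeatedly, and may reduce anywhere. It is only forbidden to enter an abstraction, then copy it, and then apply it.

**Theorem 16 (Optimality).** A pure term t has an admissible sequence to a pure β-normal form if and only if it has a tight Memo derivation Φ. In that case, m(Φ) is the least number of m-steps in such a sequence.

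**Corollary 17.** On a pure term, the number of β-transitions of RKNL is at most:

1. the number of multiplicative steps of the strong strategy;
2. the length of any β-reduction to normal form that never applies an abstraction after reducing inside it.

Item 2 covers leftmost-outermost reduction. It also covers call-by-value iterated under the abstractions of the result, in the style of [13]. For β-steps, it therefore extends to strong evaluation the comparison with call-by-value proved in [3].

The gap in item 1 can be exponential. Let s₀ = λz.Iz and sₙ₊₁ = (λx.λy.yxx)sₙ. Each of the n outer redexes of sₙ is fired once. The strategy then normalises 2ⁿ copies of s₀, for a total of n + 2ⁿ multiplicative steps. RKNL takes n + 1 β-transitions.

*Admissibility Cannot Be Dropped.* Let F = λf.λz.f(fz), t₀ = I, and tₙ₊₁ = F tₙ. Since F I reduces to I in three β-steps, tₙ normalises in 3n steps.

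RKNL fires each of the n applications of F once. For i ≥ 1, each call or read-back of the value of tᵢ calls the value of tᵢ₋₁ twice. The total is n + 2ⁿ⁺¹ − 2 β-transitions. By Theorem 16, no admissible sequence is shorter.

## 7 Conclusions

*Contributions.* Exact bounds for CbNeed extend to strong evaluation, with a notion of tightness as simple as in the weak case. One side condition separates copying normal abstractions from memoising them. The memoising system also measures a quantity that does not refer to any evaluator: the least number of β-steps of an admissible reduction.

*Future Work.* Reductions that enter, copy, and then apply an abstraction are beyond our systems, and the calculus of [7] uses them by design. Measuring them would require sharing parts of different arrow premises. Also, our bounds are read from derivations. We do not know whether they can be recovered from the interpretations of normal terms alone, as de Carvalho does for call-by-name [11].

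# Proof Appendix

## A Strong λ-Calculi (Sect. 2)

**Proof of Proposition 1.** An induction on (N1)–(N5) gives the following fact:

(F) If t ∈ X(ϑ), then lv(t) ⊆ ϑ, and t ∈ X(ϑ′) for every ϑ′ ⊇ lv(t).

We show by induction on t that, for all ϑ and K, one of the following holds:

- (a) t has a step whose focus has its context in K(ϑ);
- (b) t = C⟨⟨y⟩⟩ with C ∈ K(ϑ) and y ∉ ϑ;
- (c) t ∈ Str(ϑ);
- (d) K = In and t = S⟨v⟩, or K = Ev and t ∈ Abs(ϑ).

The proposition is the case K = Ev, where fv(t) ⊆ ϑ excludes (b).

*Variable.* Either (b) or (c) holds.

*Abstraction λx.b.* For K = In, (d) holds. For K = Ev, apply the i.h. to b with ϑ,x. Outcomes (a) and (b) lift by (E4), and the others give (d).

*Application su.* Apply the i.h. to s with In. Outcomes (a) and (b) lift by (E2), and (d) gives a multiplicative redex. In case (c), apply the i.h. to u with Ev. Now (a) and (b) lift by (E3), and the others give (c).

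*ES s[x←u] with u ∈ Str(ϑ).* Apply the i.h. to s with ϑ,x and K. Outcomes (a) and (b) lift by (E6). The form S⟨v⟩ is preserved. Normal forms lift by (N4), or by (F) and (N5).

*ES s[x←u] with u ∉ Str(ϑ).* Apply the i.h. to s with ϑ and K. Outcome (a), and outcome (b) with y ≠ x, lift by (E5). The form S⟨v⟩ is preserved, and normal forms lift by (F) and (N5). If s = C⟨⟨x⟩⟩, apply the i.h. to u with In. Then (a) and (b) lift by (E7), and (c) is excluded. Outcome (d) gives an exponential step whose focus has context C[x←u], which is in K(ϑ) by (E5). ∎

**Proof of Lemma 2.** The rules preserve the scoping condition on stores, and they ensure that a returned value mentions only cells of the returned store.

By induction, a derivation of σ; t ⇓ σ′; w describes a run from ▽(t,π) to △(w,π) with the listed transitions. This holds for every π, and any additional cells are left untouched. Likewise, a read-back describes a run from △(w,π) to △(p,π), whenever π is empty or starts with q□ or λx.□. This proves one direction.

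Conversely, the rules define a deterministic recursive procedure that never fails on well-scoped inputs. Every rule with premises performs a transition before its first recursive call. If the procedure diverges, so does the machine. ∎

## B Types by Strong Need (Sect. 4)

**Proof of Lemma 3.** By induction on the derivation. Every rule other than ax adds the contexts of its premises and removes the variable that it binds, if any. It constrains only the right-hand types and the type of that variable. ∎

**Proof of Proposition 4.** By induction on t ∈ Nf(ϑ). The contexts of all premises are neutral on ϑ.

(N1) The derivation is an axiom, of neutral type because x ∈ ϑ. It contributes 1 to r.

(N2) By the i.h. the function has a neutral type, so the last rule is neu. The argument has a type [c], so the i.h. applies to it too. The rule contributes 1 to r.

(N3) The type [c] of an abstraction must be [ab]. So there is a single premise, which is normalising, and its context is neutral on ϑ,x. The i.h. applies, and the premise contributes 1 to r.

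(N4) Let t = s[x←u], and let N be the type of x. Either N = 0, or u has type N, which is then neutral by the i.h. Hence the i.h. applies to s with ϑ,x. Since x ∈ lv(s), it gives N ≠ 0. So u is typed and the rule is persistent. It contributes 1 to r.

(N5) Let t = s[x←u]. The i.h. applies to s with ϑ. Since x ∉ lv(s), the type of x is 0. So u is untyped, and the rule contributes 1 to g.

In each case, dom Γ = lv(t) follows from the i.h. ∎

**Proof of Lemma 5.** By induction on C ∈ K(ϑ). The case (E1) is trivial. In the other cases we check that the last rule has exactly one premise on the path to the hole, and that this premise satisfies the hypotheses.

(E2) The function is typed once, and inert contexts put no condition on the type.

(E3) By Proposition 4 the structure has a neutral type. So the rule is neu, and the argument is typed once, with a type [c].

(E4) The type is [ab]. So there is a single premise, with a type [c] and a context neutral on ϑ,x.

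(E5) The left premise has type M and a context neutral on ϑ.

(E6) The type of x is 0, or it is neutral by Proposition 4. So the left premise has a context neutral on ϑ,x.

(E7) The context is C′⟨⟨x⟩⟩[x←D]. By the i.h. for C′, the displayed occurrence of x is typed by an axiom. By Lemma 3, x has a non-empty type in the left premise. So the right premise is present, and the i.h. applies to the inert context D. ∎

**Proof of Proposition 6.** By Lemma 3, it suffices to define a surjective map for root steps, and to apply it to every subderivation of the reduct.

*Multiplicative step.* The type of S⟨λx.b⟩ contains no ne. So every derivation for S⟨λx.b⟩u ends with β, and λx.b has a single arrow premise. Such a derivation is determined by three pieces of data:

- a derivation for b, giving x some type N;
- a derivation of type N for u, which is absent if N = 0;
- the derivations for the contents of S.

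No variable bound by S occurs in u. Hence the same data determine a derivation for S⟨b[x←u]⟩ with the same conclusion, and conversely. This bijection exchanges a β rule and its λ rule for an ES rule with the same N. It changes m by one and preserves e, g, and r.

*Exponential step.* Take a derivation for S⟨D⟨⟨v⟩⟩[x←v]⟩. The copy of v in the hole is typed by k ≥ 0 rules λ, with types M₁, …, Mₖ. The copy in the ES has the type M₀ of x, possibly 0.

Replace the former k subderivations by axioms x:Mᵢ ⊢ x : Mᵢ. Lemma 3 applies because D captures neither x nor the variables of v. The type of x becomes N = M₀ + … + Mₖ. Gather the premises of all these λ rules, including the one for M₀, in a single rule that gives v the type N.

The variables bound by S occur only in S and in v, so they keep their total types. The ES rules for S therefore apply below the new λ rule and type S⟨v⟩ with N. If N = 0, then all contents of S were untyped, and we leave S⟨v⟩ untyped. A final ES rule types D⟨⟨x⟩⟩[x←S⟨v⟩] with the original conclusion.

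The map is surjective. Given a derivation for the redex, let M₁, …, Mₖ be the types of the axioms at the focus, and let M₀ be the rest of the type of x. In Copy, the premises of a λ rule are in bijection with the elements of its type. So the rule for v splits along M₀ + … + Mₖ, and the construction can be reversed.

If the focus is linear, the redex is typed once and k = 1. The type M₁ is non-empty and contains no ne, so the new axiom adds one to e. The ES rule for x is non-persistent on both sides. All other counted rules and premises are only relocated. ∎

**Proof of Theorem 7.** Let t → t′ be a ϑ-step. By Proposition 6, Φ is the image of a tight derivation Φ′ for t′. By Lemma 5, the focus is linear in Φ. So the index corresponding to the step decreases by exactly one, and the other indices are unchanged.

Hence every sequence of ϑ-steps is finite. Steps create no free variables, so a maximal sequence ends in Nf(ϑ) by Proposition 1. Proposition 4 gives the indices of the last derivation. ∎

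**Proof of Proposition 8.** By induction on normal forms, using the shapes found in the proof of Proposition 4.

For (N1), the axiom is determined by k. For (N2), the function has type [ne]. The argument has type [ne] or [ab], according to whether it is a structure. Both premises exist and are unique by the i.h., and neu yields any k. For (N3) and (N5), the only premise exists and is unique by the i.h.

For (N4), the left premise exists and is unique by the i.h. By Proposition 4 it gives x a type k′·ne with k′ ≥ 1. The i.h. gives exactly one right premise of that type. ∎

**Proof of Theorem 9.** The normal form has exactly one tight derivation, by Propositions 4 and 8. By Proposition 6, each step gives a surjection from the tight derivations of its target onto those of its source. So every term of the sequence has exactly one. ∎

## C Types by Memoised Need (Sect. 5)

**Proof of Lemma 10.** By induction on t. When one of two premises to be merged is absent, we keep the other.

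Two axioms merge into one. For app and ES, merge the left premises and merge the right premises. The side condition of app is stable under sums. For λ, keep all the arrow premises, and merge the normalising premises if there are two.

The index sets I are joined disjointly, so m is additive. Each resulting rule contributes at most the sum of the weights of the two rules that it replaces. The claim about premises follows from the case of λ. ∎

We use three facts about store typings.

**(V) Values.** Value typings split and merge along sums of types. This is immediate from their definition.

**(P) Prefixes.** A typing of σ₁,σ₂ ⊨ Δ consists of typings for the cells of σ₂ and a typing of σ₁ ⊨ Δ₁. Here Δ₁ is the sum of Δ and the contexts of those cells, with the names of σ₂ removed. Changing Δ on names outside σ₂ changes Δ₁ by the same amount and does not affect the cells of σ₂. A variable that is not a cell must have a neutral type, and this type can be changed to any neutral type. All of this follows by unfolding the definition of ⊨.

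**(X) Extraction.** Let ℓ hold λx.b. The following two kinds of data can be converted into each other, with the same total weight:

- a typing of σ ⊨ Δ + ℓ:[Mᵢ ⊸ Nᵢ]ᵢ;
- derivations of Γᵢ, x:Mᵢ ⊢ b : Nᵢ, together with a typing of σ ⊨ Δ + ΣΓᵢ.

To see this, remove these arrow premises from the typing of the cell ℓ, or add them to it. By Lemma 3 and scoping, the Γᵢ mention neither ℓ nor any cell to its right. So (P) applies.

**Proof of Proposition 11.** We prove both parts by induction on the cardinality of W. New names are chosen outside Δ.

*Part 1, abstraction.* Use (abs). The derivation becomes the typing of the new cell, whose weight is smaller by {2}.

*Part 1, a variable x that is not a cell.* By (P), M is neutral, so ⊢ x : M is a value typing. The axiom pays for (hit).

*Part 1, x ↦ done(w).* The cell has a type M + M′. By (V), split its typing, leaving M′ to the cell and giving M to the returned value. By (P), the store supplies the context of that value together with Δ. The axiom pays for (hit).

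*Part 1, σ = σ₁, x↦todo(u), σ₂.* By (P), the cell has a typing Γ ⊢ u : M + M′, and σ₁ ⊨ Γ + Δ₁, where Δ₁ comes from Δ and σ₂. The i.h. with frame Δ₁ gives σ₁; u ⇓ σ₁′; w, where w has type M + M′. Apply (force), and split the typing of w as in the previous case. The axiom pays for transition 3, and the extra {5} of the cell pays for the update.

*Part 1, application su.* Use the notation of rule app, and let Γᵤ be the context of u. The i.h. for s, with frame Δ + Γᵤ, gives σ; s ⇓ σ′; w, where w has type [Mᵢ ⊸ Nᵢ]ᵢ + j·ne. There are two subcases.

- *w is a location ℓ holding λx.b.* Such a cell never supplies ne, so j = 0 and I ≠ ∅. Extract the premises for b by (X). Merge them by Lemma 10 into a derivation of ΣΓᵢ, x:ΣMᵢ ⊢ b : ΣNᵢ. Use the derivation for u to type the new cell x ↦ todo(u). If that cell is typed, its extra {5} is contributed by app. Apply the i.h. to b with frame Δ, and conclude by (call). Rule app pays for transitions 1 and 6.
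- *w is a term p.* Then I = ∅, j > 0, and u has type T. Apply part 1 of the i.h. to u and then part 2 to its value, both with frame Δ. Conclude by (stuck), with the value typing ⊢ pq : k·ne. Rule app provides {1,9,10} and the term ask(T) needed by part 2.

*Part 2, w = p.* The type T is neutral, so ask(T) is empty. Use (ret).

*Part 2, w = ℓ.* The type T consists of copies of ab, so ask(T) = {7/8}. If the cell is (v,p), use (memo) and remove T from the type of the cell.

Otherwise σ = σ₁, ℓ↦(λx.b,⊥), σ₂. The type of the cell contains ab, so its derivation has a normalising premise Γ, x:k·ne ⊢ b : T′. By (P), σ₁ ⊨ Γ + Δ₁, where Δ₁ comes from Δ, from σ₂, and from the arrow premises of the cell. Since x is not a cell, we may add x:k·ne to this demand.

Apply parts 1 and 2 of the i.h. to b, with frame Δ₁. They give σ₁; b ⇓⇑ σ₁′; p and σ₁′ ⊨ Δ₁. Conclude by (open). The updated cell keeps its arrow premises and supplies the remaining copies of ab at no weight. The old cell provides {5,11} + ask(T′), and ask(T) pays for transition 7.

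Every use of the i.h. is on a smaller weight, because at least one transition contributed by the current rule or cell has been removed.

Weight can be lost only in the (call) subcase, and only when |I| > 1. In Memo we have |I| = 1, so nothing is merged and nothing is lost. All other constructions keep the typing in Memo. ∎

**Proof of Theorem 12.** Since Φ is tight, it gives a typing of ε; t with empty frame. Apply both parts of Proposition 11. The final store supplies the empty context. Going from right to left, all of its cells are untyped, so its weight is empty. Conclude by Lemma 2. ∎

**Proof of Proposition 13.** By simultaneous induction on the derivations of ⇓ and ⇑. Each frame used below comes from Δ and from terms or cells that exist before the relevant premise starts. So it satisfies the condition on names.

(abs) The frame does not mention ℓ, so the new cell has type exactly M. Its typing is a derivation for v.

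(hit) Type x by the axiom for M. If x is not a cell, then M is neutral and (P) applies. Otherwise, merge the typing of the returned value into that of the cell done(w), by (V) and (P).

(force) Merge the typing of the returned value, of type M, with that of the cell done(w), of some type M′. By (P), this types σ₁′; w with type M + M′ and a frame Δ₁ coming from Δ and σ₂. The i.h. gives a typing of σ₁; u with the same type and frame. Use its derivation for the cell todo(u), keep the cell typings of σ₂, and type x by the axiom for M.

(call) Apply the i.h. to the second premise. It gives Γ, x:N ⊢ b : M, a derivation of Γᵤ ⊢ u : N (absent if N = 0), and σ′ ⊨ Γ + Γᵤ + Δ. By (X), σ′; ℓ has a typing with type [N ⊸ M] and frame Γᵤ + Δ. The i.h. for the first premise gives the function this type. Conclude by rule β.

(stuck) Here M = k·ne and σ″ ⊨ Δ. Parts 2 and 1 of the i.h. give Γᵤ ⊢ u : [c] and σ′ ⊨ Γᵤ + Δ. So σ′; p has a typing with type [ne] and frame Γᵤ + Δ. Apply the i.h. to the first premise, and conclude by rule neu.

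(ret) Take c = ne.

(memo) Take c = ab, and add one ab to the type of the cell.

(open) By (P), σ₁′ ⊨ Δ₁, where Δ₁ comes from Δ, from σ₂, and from the arrow premises of ℓ. Parts 2 and 1 of the i.h. give Γ, x:N ⊢ b : [c′] and σ₁ ⊨ (Γ, x:N) + Δ₁. Since x is not a cell, N is neutral. So this derivation is a normalising premise. Together with the arrow premises, it types the cell (λx.b,⊥) with its previous type plus one ab. Take c = ab. ∎

**Proof of Theorem 14.** By Lemma 2, ε; t ⇓⇑ σ; p. The store σ supplies the empty context, with all cells untyped. Proposition 13 gives Γ ⊢ t : [c] with ε ⊨ Γ, so Γ is neutral. ∎

**Proof of Corollary 15.** Define ‖c‖ = 0 and ‖M ⊸ N‖ = 1 + ‖N‖ − ‖M‖, and extend this additively to multi types and contexts. By induction on a derivation of Γ ⊢ t : M,

#(arrow premises) − #(β rules) = ‖M‖ − ‖Γ‖.

So a tight derivation has exactly m(Φ) arrow premises. Cutting it at these premises leaves m(Φ) + 1 pieces. Each piece types each position of t at most once, because a λ rule has at most one normalising premise. Finally, each Memo rule contributes at most four transitions, and Theorem 12 applies. ∎

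## D An Optimality Theorem for Strong Call-by-Need (Sect. 6)

We first note that float steps preserve derivations in both directions, in Memo and in Lax. No abstraction of H is above the hole, so the hole is typed at most once for each typing of the whole redex. If it is typed, the ES rule permutes with the rules for H. If it is not, then x has type 0, and u is untyped on both sides. The index m and the number of premises of each abstraction are unchanged.

**Proof of Theorem 16, lower bound.** Take an admissible sequence from t to a pure β-normal form, with k m-steps. Going backwards, we build tight Lax derivations with the following invariant, in which premises are counted over the whole derivation:

(∗) A locked abstraction has no arrow premise. An entered abstraction has no arrow premise, or it has exactly one premise in total.

By induction on its shape, a pure β-normal form has a tight derivation that uses only ax, neu, and λ with a single normalising premise. This derivation has m = 0 and satisfies (∗).

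Now consider one step, and a derivation for its target that satisfies (∗).

*m-step.* All abstractions above the redex are entered or locked in the target. By (∗), each of their λ rules has a single premise. So the reduct is typed at most once. If it is untyped, the same derivation types the source. Otherwise, expand it as in Proposition 6, which increases m by one.

The applied abstraction is not locked, by admissibility, and it gets at most one premise. All other abstractions keep their premises. Their marks in the source are the same, or intact instead of entered. So (∗) holds.

*Copy step.* In each subderivation for C⟨⟨u⟩⟩[x←u], replace the derivations for the copy in the hole by axioms for x, using Lemma 3. Merge the removed derivations with the one for the content of the ES, if there is one, using Lemma 10. The conclusion and m are preserved.

Every abstraction of u that is entered or locked in the source is locked in both copies in the target. So it has no arrow premise, either before or after merging. Abstractions outside u keep their premises. So (∗) holds.

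*Move step.* Proceed in the same way, with no derivation for the content to start from. If x does not occur, u is left untyped. By Lemma 10, each abstraction of u keeps its number of arrow premises and gains no normalising premise. So (∗) holds.

*Float step.* This case was treated above.

We obtain a tight Lax derivation Ψ for t with m(Ψ) ≤ k. By Theorem 12, RKNL halts on t with at most k β-transitions. By Theorems 14 and 12, t has a tight Memo derivation, and every such derivation Φ satisfies m(Φ) ≤ k.

**Proof of Theorem 16, attainment.** Let Φ be a tight Memo derivation for t. We reduce t while maintaining a tight Memo derivation in which only intact abstractions have arrow premises.

Call a subterm *exposed* if it is typed and no abstraction above it has an arrow premise. An exposed subterm is typed exactly once. The variables bound by the abstractions above it have neutral types, as do the free variables of the whole term.

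*Step 1: preparation.* Apply the following two transformations for as long as possible:

s[x←u[y←u′]] → s[x←u][y←u′]  and  s[x←y] → s{x←y}.

The first is a float step. The second consists of copies and a move, and it changes the derivation only by renaming axioms and removing the ES rule with its right premise. Both preserve the conclusion, m, and the invariant.

The process terminates. The second transformation decreases the number of ES. The first preserves that number, and decreases the number of pairs of ES in which one lies in the content of the other. At the end, every content is an application or an abstraction.

*Step 2: firing a redex.* Suppose that some exposed subterm is typed by rule β. Order positions by visiting the subterms of a node before the node, and the content of an ES before its body. Let su be the first exposed subterm typed by β. Every earlier exposed application is typed by neu, and so has a neutral type.

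Write s = S⟨s′⟩, where s′ is not an ES. The subterm s′ is exposed, precedes su, and has a type [M ⊸ N]. So it is not an application.

Suppose that s′ is a variable y. Its type is not neutral, so it is bound by an ES [y←u′]. The type of u′ contains M ⊸ N, so u′ is exposed. It precedes su, since the ES either belongs to S or has su in its body. Hence u′ is not an application, and by Step 1 it is an abstraction. Copy it to the position of s′, and transfer to the copy one arrow premise for M ⊸ N. By Lemma 3 this gives a Memo derivation with the same conclusion and the same m. The invariant is preserved.

In either case, the application is now an m-redex. Its abstraction has an arrow premise, so it is intact. Fire the redex, transforming the derivation as in the multiplicative case of Proposition 6. The redex is typed once, so m decreases by exactly one. The abstractions that become entered are above an exposed position, so they have no arrow premise. Return to Step 1.

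*Step 3: the end.* Eventually no exposed subterm is typed by β. Write s↓ for the pure term obtained by executing all the ES of s.

*Claim.* Let a Memo derivation of Γ ⊢ s : T have no exposed β rule. Then it has no β rule at all, and Γ contains only constants. Moreover, let ρ be a substitution that maps each x ∈ dom Γ to a β-normal term, which is not an abstraction when ne ∈ Γ(x). Then s↓ρ is β-normal, and it is not an abstraction when ne ∈ T.

The proof is by induction on s.

- For a variable, the claim is the hypothesis on ρ.
- An application is typed by neu. The i.h. gives a normal function that is not an abstraction, and a normal argument.
- An abstraction of type T has no arrow premise, and ne ∉ T. Apply the i.h. to its normalising premise, with ρ mapping the bound variable to itself.
- For s₁[x←u], the i.h. for s₁ shows that the type of x contains only constants. If this type is non-empty, the i.h. applies to u. In either case, extending ρ by x ↦ u↓ρ gives a substitution that satisfies the hypothesis for s₁.

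Apply the claim to the current term, with the identity for ρ. Its derivation has m = 0, so we have performed exactly m(Φ) m-steps. Its unfolding is β-normal, and we reach it by copy and move steps, executing innermost ES first. Only intact abstractions have been applied, so the sequence is admissible. ∎

**Proof of Corollary 17.** For item 1, suppose that the strategy terminates, and take the tight Copy derivation given by Theorem 9. Working from the leaves, merge the normalising premises of each λ rule by Lemma 10. This gives a tight Lax derivation with the same m. Conclude by Theorems 7 and 12.

For item 2, simulate each β-step by an m-step followed by copies and a move. No entered or locked abstraction is ever applied, so the sequence is admissible. Conclude by Theorems 16 and 12. ∎
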